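\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\both}{{\nwarrow\!\!\!\!\!\;\!\!\nearrow}}
\newcommand{\e}{\operatorname{E}}
\newcommand{\asym}{\mathbf{ASym}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Product formulas for arrowed Gelfand-Tsetlin patterns]{Multivariate product formulas for arrowed Gelfand-Tsetlin patterns, and the weights that admit them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schreier-Aigner proved two product formulas for bounded arrowed Gelfand-Tsetlin patterns. In them, the weight $w$ of a double arrow is $-1$ or $0$, and all row variables $X_1,\ldots,X_n$ are set to $1$. We remove the condition on the row variables. After an explicit change of variables, the full generating function has a Schur expansion in which every coefficient is a simple product. The constant terms give product formulas at all $2^n$ points of $\{1,-1\}^n$, and the two known formulas belong to the point $(1,\ldots,1)$. The proofs rest on Lagrange inversion and need no computer. We also determine how far the condition on $w$ can be relaxed. The enumeration polynomial splits into rational linear factors for all $n$ if and only if $w\in\{-3,-1,0,1\}$, and for every other complex $w$ it fails to do so for all large $n$.
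\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gelfand-Tsetlin pattern} with $n$ rows is an integer array $(A_{i,j})_{1\le j\le i\le n}$ with $A_{i+1,j}\le A_{i,j}\le A_{i+1,j+1}$. We draw $A_{i,j}$ above and between its two lower neighbors $A_{i+1,j}$ and $A_{i+1,j+1}$. In an \emph{arrowed Gelfand-Tsetlin pattern} \cite{bounded,nASMDPP}, every entry has one of the decorations $\emptyset,\nwarrow,\nearrow,\both$, subject to one rule. Say that an entry is \emph{hit} by a lower neighbor if this neighbor has the same value and carries an arrow pointing to the entry. \emph{Each entry must be hit by both of its lower neighbors or by neither of them.} In the first case the three entries form a \emph{special little triangle}. The \emph{weight} of the pattern is
$$
(-1)^{\#\text{special little triangles}}\,t^{\#\emptyset}u^{\#\nearrow}v^{\#\nwarrow}w^{\#\both}
\prod_{i=1}^n X_i^{\sum_j A_{i,j}-\sum_j A_{i-1,j}+\#\nearrow\text{ in row }i\,-\,\#\nwarrow\text{ in row }i}.
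$$
Throughout the paper, $t=u=v=1$. For $m\ge n-1$, let $Z_n(m,w;X_1,\ldots,X_n)$ be the sum of the weights of all patterns with bottom row $0\le A_{n,1}<\dots<A_{n,n}\le m$. It factors as
\begin{equation}\label{ZR}
Z_n(m,w;X_1,\ldots,X_n)=R_n(m,w;X_1,\ldots,X_n)\prod_{i=1}^n(X_i^{-1}+1+w+X_i),
\end{equation}
where $R_n$ is a polynomial in $w,X_1,\ldots,X_n$ that is symmetric in the $X_i$, see \eqref{asym}.

The main results of Fischer and Schreier-Aigner \cite[Theorems 1 and 2]{FSA} are the evaluations
\begin{align}
Z_n(m,-1;1,\ldots,1)&=2^n\prod_{i=1}^n\frac{(m-n+3i+1)_{i-1}(m-n+i+1)_i}{\left(\frac{m-n+i+2}{2}\right)_{i-1}(i)_i},\label{FSA1}\\
Z_n(m,0;1,\ldots,1)&=3^{\binom{n+1}{2}}\prod_{i=1}^n\frac{(m+2n+2-3i)_i}{(i)_i}.\label{FSA2}
\end{align}
Here $(x)_k=x(x+1)\cdots(x+k-1)$ for $k\ge0$, and we put $(x)_k=1/(x+k)_{-k}$ for $k<0$. Their proofs use guessed LU-decompositions and computer-assisted evaluations of triple sums.

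For $m=n-1$, the right-hand side of \eqref{FSA1} is $2^n$ times the product that Di Francesco \cite{twenty} conjectured for twenty-vertex configurations and for domino tilings of the Aztec triangle. This conjecture was proved in \cite{KKS}, see also \cite{CHK}, and Byun and Ciucu \cite{BC} later found a short combinatorial proof. Related product formulas for determinants and tilings are in \cite{CCY,CHK,KKS}. Yoshida \cite{Yoshida} transferred \eqref{FSA1}, for all $m$, to twenty-vertex configurations with a free boundary. As far as we know, no extension of \eqref{FSA1} or \eqref{FSA2} to other values of the $X_i$ has appeared.

In this paper we ask which of the specializations in \eqref{FSA1} and \eqref{FSA2} are needed. We show that the $X_i$ can be left free, whereas only four values of $w$ are possible. We use the abbreviations
\begin{gather*}
\Delta(x_1,\ldots,x_s)=\prod_{1\le i<j\le s}(x_j-x_i),\qquad
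N(X_1,\ldots,X_s)=\prod_{1\le i<j\le s}(1-X_iX_j)(X_j-X_i),\\
\Pi=\prod_{1\le i\le j\le n}(m-n+i+j),\qquad
\widetilde\Pi=\prod_{i=1}^n(m+2n+2-3i)_i,\qquad
J_s=\prod_{i=1}^s(i)_i.
\end{gather*}
Let $\epsilon\in\{0,1\}$ be congruent to $m$ modulo $2$, and write $n=a+b$ with $a,b\ge0$. To partitions $\lambda$ and $\mu$ with at most $a$ and $b$ parts, respectively, we attach the integers
$$
k_i=2(\lambda_{a+1-i}+i-1)+1\quad(1\le i\le a),\qquad
\ell_j=2(\mu_{b+1-j}+j-1)+\epsilon\quad(1\le j\le b).
$$
Schur polynomials are denoted by $s_\lambda$.

\begin{theorem}\label{thm1}
Let $B(X)=X(1-X^2)/(1+X^2)^2$ and $z_i=B(X_i)^2$. For $X_1,\ldots,X_a$ near $1$ and $X_{a+1},\ldots,X_n$ near $-1$, we have
$$
R_n(m,-1;X_1,\ldots,X_n)=\Omega\sum_{\lambda,\mu}c_{\lambda,\mu}\,s_\lambda(z_1,\ldots,z_a)\,s_\mu(z_{a+1},\ldots,z_n),
$$
where
$$
c_{\lambda,\mu}=\Pi\cdot\Delta(k_1,\ldots,k_a,\ell_1-m-1,\ldots,\ell_b-m-1)
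\prod_{i=1}^a\frac{(k_i+m+2)_{k_i-n}}{k_i!}\prod_{j=1}^b\frac{(\ell_j-m)_{\ell_j-n}}{\ell_j!}
$$
and
$$
\Omega=(-1)^{\binom n2+b}\,2^n\,\frac{\Delta(z_1,\ldots,z_a)\Delta(z_{a+1},\ldots,z_n)}{N(X_1,\ldots,X_n)}
\prod_{i\le a}\frac{(X_i+X_i^2)^{m+2}}{(1+X_i^2)^{m+4-n}}
\prod_{i>a}\frac{B(X_i)^\epsilon(1+X_i^2)^{m+n}}{(1-X_i)^{m+2}}.
$$
\end{theorem}

For $w=0$, we expand at $-1$ and keep an arbitrary number $a\ge0$ of the variables equal to $1$.

\begin{theorem}\label{thm2}
Let $Q(X)=1+X+X^2$, $\widetilde B(X)=-X(1+X)Q(X)^{-3/2}$ and $z_i=\widetilde B(X_i)^2$, where $Q(-1)^{1/2}=1$. For $X_1,\ldots,X_b$ near $-1$, we have
$$
R_n(m,0;X_1,\ldots,X_b,1,\ldots,1)=\widetilde\Omega\sum_\mu\widetilde c_\mu\,s_\mu(z_1,\ldots,z_b),
$$
where
$$
\widetilde c_\mu=\left(-\tfrac12\right)^{\binom b2}3^{\binom a2}\,\frac{\widetilde\Pi}{J_a}\,\Delta(\ell_1,\ldots,\ell_b)\prod_{j=1}^b\frac{\left(\frac{m+2n+1-3\ell_j}{2}\right)_{\ell_j-n}}{\ell_j!}
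$$
and
$$
\widetilde\Omega=\frac{\Delta(z_1,\ldots,z_b)}{N(X_1,\ldots,X_b)}\prod_{i=1}^b\frac{\widetilde B(X_i)^\epsilon\,Q(X_i)^{(m+2n-1)/2}}{(1-X_i)^{2a+1}}.
$$
\end{theorem}

The constant terms of these expansions give a family of $(-1)$-enumerations with three parameters $a,b,m$. Setting $X_1=\dots=X_b=-1$ multiplies the weight of a pattern by $-1$ raised to the sum of the entries in row $b$ plus the number of single arrows in the top $b$ rows. We use the convention $(-1)!!=1$.

\begin{cor}\label{cor}
Let $\mathbf x\in\{1,-1\}^n$ have $a$ coordinates $1$ and $b$ coordinates $-1$. If $m$ is even or $b=0$, then
\begin{align*}
Z_n(m,-1;\mathbf x)&=(-1)^{\binom{b+1}2}2^n\,\Pi\,\prod_{i=1}^a\frac{(m+2i+1)_{2i-1-n}}{(2i-1)!!}\prod_{j=1}^b\frac{(m+n+5-4j)_{2j-2-n}}{(2j-3)!!}\\
&\qquad\times\prod_{i=1}^a\prod_{j=1}^b(m+2+2i-2j),\\
Z_n(m,0;\mathbf x)&=(-1)^{\binom{b+1}2}\frac{3^{\binom{a+1}2}}{2^{2ab+\binom{b+1}2}}\,\frac{\widetilde\Pi}{J_a}\prod_{j=1}^b\frac{\left(\frac{m+2n+7-6j}{2}\right)_{2j-2-n}}{(2j-3)!!}.
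\end{align*}
If $m$ is odd and $b\ge1$, then both numbers vanish.
\end{cor}

For $b=0$ these are \eqref{FSA1}, written differently, and \eqref{FSA2}. Our proofs do not use either formula. Theorem~\ref{thm1} also refines \eqref{FSA1} according to the top entry $A_{1,1}$, which is marked by the first variable of $R_n$. For $X$ near $1$,
\begin{equation}\label{top}
\frac{R_n(m,-1;X,1,\ldots,1)}{R_n(m,-1;1,1,\ldots,1)}=\frac{2^n(X+X^2)^{m+2n}}{(1+X^2)^{m+3n}}\sum_{h\ge0}\frac{(n)_h\,(m+3n)_{4h}}{h!\,(2n)_{2h}\,(m+2n+1)_{2h}}\,B(X)^{2h}.
\end{equation}

It remains to consider $w$. Put $P_n(m,w)=R_n(m,w;1,\ldots,1)$, so that the weighted number of patterns is $(3+w)^nP_n(m,w)$. This is a polynomial in $m$ and $w$. A product formula such as \eqref{FSA1} or \eqref{FSA2} says that it splits into linear factors in $m$ with rational zeros. Our last theorem lists all weights for which this happens.

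\begin{theorem}\label{thm3}
Let $w\in\mathbb C$.
\begin{enumerate}
\item If $w\in\{-3,-1,0,1\}$, then for every $n$ all zeros of $m\mapsto P_n(m,w)$ are integers. The two cases not covered by Corollary~\ref{cor} are
$$
P_n(m,1)=4^{\binom n2}\,\Pi/J_n\qquad\text{and}\qquad P_n(m,-3)=2^{\binom n2}\,n!\binom{m+1}{n}.
$$
\item For any other $w$, the polynomial $m\mapsto P_n(m,w)$ has a zero outside $\QQ$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The case $w=1$ is essentially the classical Bender-Knuth formula; the substance of the theorem is part (2). We do not address the analogous classification when $t,u,v$ vary as well.

\subsection*{Outline of the paper}
Section~\ref{prel} collects the known results that we need. Theorems~\ref{thm1} and \ref{thm2} are proved in Sections~\ref{sec1} and \ref{sec2}. In Section~\ref{seccor}, we derive Corollary~\ref{cor} and \eqref{top}. Section~\ref{sec3} contains the proof of Theorem~\ref{thm3}.

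\section{Preliminaries for the proofs}\label{prel}

Let $\asym$ denote antisymmetrization in $X_1,\ldots,X_n$, that is, the signed sum over all permutations of the variables. By \cite[Theorem~3.2]{nASMDPP}, in the form stated in \cite[Section~3]{FSA}, equation \eqref{ZR} holds with
\begin{equation}\label{asym}
R_n=\frac{1}{\Delta(X_1,\ldots,X_n)}\asym\left[\prod_{i<j}(1+wX_i+X_j+X_iX_j)\sum_{0\le\kappa_1<\dots<\kappa_n\le m}X_1^{\kappa_1}\cdots X_n^{\kappa_n}\right].
\end{equation}
Put $K=m+2n-1$ and, for $0\le j\le n-1$,
$$
F_j(X)=X^j(1+X)^j(1+wX)^{n-1-j},\qquad G_j(X)=F_j(X)-X^KF_j(X^{-1}).
$$
Fischer's bounded Littlewood identity \cite[Corollary~1.2]{bounded} states that
\begin{equation}\label{det}
R_n=\frac{1}{N(X_1,\ldots,X_n)}\det_{1\le i\le n,\ 0\le j\le n-1}\left(\frac{G_j(X_i)}{1-X_i}\right).
\end{equation}

Our plan is to find a local coordinate in which each Taylor coefficient of $G_j$ is a factor independent of $j$ times a polynomial of degree less than $n$ in the exponent. The determinant then reduces to Vandermonde determinants. This last step is a standard device, compare Krattenthaler \cite[Lemma~3]{ADC}. We need it in the following form. If $\pi_0,\ldots,\pi_{n-1}$ are polynomials of degree less than $n$, and $c$ is the determinant of their coefficient matrix with respect to $1,x,\ldots,x^{n-1}$, then
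\begin{equation}\label{vand}
\det(\pi_j(x_i))=c\,\Delta(x_1,\ldots,x_n).
\end{equation}
Moreover, if $\phi$ is an alternating function of $s$ non-negative integers, then the bialternant formula gives
\begin{equation}\label{schur}
\sum_{h_1,\ldots,h_s\ge0}\phi(h_1,\ldots,h_s)\,z_1^{h_1}\cdots z_s^{h_s}
=\Delta(z_1,\ldots,z_s)\sum_\lambda\phi(\lambda_s,\lambda_{s-1}+1,\ldots,\lambda_1+s-1)\,s_\lambda(z_1,\ldots,z_s).
\end{equation}

Let $C(y)$ and $D(y)$ be the power series with constant term $1$ that satisfy $C=1+yC^2$ and $D^3-D=y$. Both converge near $0$. Apply Lagrange inversion \cite[Section~5.4]{Sta} to $f=C-1$, for which $f=y(1+f)^2$, and to $f=D^2-1$, for which $f=y(1+f)^{-1/2}$. For $p\ne0$ and $h\ge0$, this gives
\begin{equation}\label{lagrange}
[y^h]\,C(y)^p=\frac{p}{h!}\,(h+p+1)_{h-1},\qquad
[y^h]\,D(y)^p=\frac{p}{2\,h!}\left(\frac{p-3h}{2}+1\right)_{h-1}.
\end{equation}

We write $\ff xk=x(x-1)\cdots(x-k+1)$, and we use the rule $(x)_{k+l}=(x)_k(x+k)_l$ for integers $k,l$. All Pochhammer symbols with negative index that occur below are finite, either because $m\ge n-1$ or because the argument is not an integer.

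\section{Proof of Theorem~\ref{thm1}}\label{sec1}

In this section $w=-1$. Put $L=m+n$ and
$$
\pi_j(x)=\ff x{n-1-j}\,\ff{(x+m+1)}{j},\qquad
\alpha(k)=\frac{(k+m+2)_{k-n}}{k!},\qquad
\beta(\ell)=\frac{(\ell-m)_{\ell-n}}{\ell!}.
$$
We have $L-2j\ge1$ for $0\le j\le n-1$. The function $B=B(X)$ vanishes at $X=\pm1$ and satisfies $B(X^{-1})=-B(X)$. We abbreviate $C=C(B)$ and $\overline C=C(-B)$.

\subsection{Expansion at $X=1$}
Near $X=1$ we have
$$
C=\frac{1+X^2}{X+X^2},\qquad BC^2=\frac{1-X}{X+X^2}.
$$
Indeed, the first fraction equals $1$ at $X=1$ and solves $C=1+BC^2$. Replacing $X$ by $X^{-1}$ gives $\overline C=XC$. Hence
$$
F_j(X)=(1-X)^{n-1}B^{-j}C^{-2j},\qquad
X^KF_j(X^{-1})=(-1)^{n-1}(1-X)^{n-1}X^L(-B)^{-j}\overline C^{-2j}.
$$
With $X^L=\overline C^LC^{-L}$ we obtain
$$
G_j(X)=(1-X)^{n-1}B^{1-n}C^{-L}\left(B^{n-1-j}C^{L-2j}-(-B)^{n-1-j}\overline C^{L-2j}\right).
$$
The last factor is twice the odd part of $y^{n-1-j}C(y)^{L-2j}$, evaluated at $y=B$. By \eqref{lagrange}, for $k\ge n-1-j$,
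$$
[y^k]\,y^{n-1-j}C(y)^{L-2j}=(L-2j)\,\frac{(k+m+2-j)_{k-n+j}}{(k-n+1+j)!}=(L-2j)\,\alpha(k)\,\pi_j(k).
$$
For $0\le k<n-1-j$, the two outer expressions are both zero. Therefore
\begin{equation}\label{at1}
\frac{G_j(X)}{1-X}=\frac{2(X+X^2)^{m+2}}{(1+X^2)^{m+4-n}}\sum_{k\ge1,\ k\text{ odd}}(L-2j)\,\alpha(k)\,\pi_j(k)\,B^{k-1}.
\end{equation}

\subsection{Expansion at $X=-1$}
Near $X=-1$, the same argument gives
$$
C=\frac{1+X^2}{1-X},\qquad BC^2=\frac{X+X^2}{1-X},\qquad \overline C=-C/X.
$$
Now $F_j(X)=(1-X)^{n-1}B^jC^{2j}$ and $X^L=(-1)^LC^L\overline C^{-L}$, so that
$$
G_j(X)=(1-X)^{n-1}C^L\left(B^jC^{2j-L}+(-1)^m(-B)^j\overline C^{2j-L}\right).
$$
By \eqref{lagrange}, for $\ell\ge j$,
$$
[y^\ell]\,y^jC(y)^{2j-L}=-(L-2j)\,\frac{(\ell+j-m-n+1)_{\ell-j-1}}{(\ell-j)!}=-(L-2j)\,\beta(\ell)\,\pi_j(\ell-m-1),
$$
and the outer expressions vanish for $0\le\ell<j$. Thus the same polynomials $\pi_j$ appear again:
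\begin{equation}\label{at-1}
\frac{G_j(X)}{1-X}=-\frac{2(1+X^2)^{m+n}}{(1-X)^{m+2}}\sum_{\ell\ge0,\ \ell\equiv m\ (\mathrm{mod}\ 2)}(L-2j)\,\beta(\ell)\,\pi_j(\ell-m-1)\,B^\ell.
\end{equation}

\subsection{The determinant}
We claim that
\begin{equation}\label{pidet}
\det\big((L-2j)\,\pi_j(x_i)\big)=(-1)^{\binom n2}\,\Pi\cdot\Delta(x_1,\ldots,x_n).
\end{equation}
By \eqref{vand}, it is enough to check this at the points $0,1,\ldots,n-1$, where $\Delta=\prod_{i=0}^{n-1}i!$. Since $\pi_j(i)=0$ for $i+j<n-1$, only the antidiagonal $j=n-1-i$ contributes. Its entries are
$$
(m-n+2i+2)\cdot i!\,(m-n+2i+3)_{n-1-i}=i!\,(m-n+2i+2)_{n-i}.
$$
As $\prod_{i=0}^{n-1}(m-n+2i+2)_{n-i}=\Pi$, the claim follows.

Insert \eqref{at1} into the first $a$ rows of \eqref{det} and \eqref{at-1} into the remaining rows. By linearity in the rows and \eqref{pidet}, we get
\begin{multline*}
R_n=\frac{\Omega\cdot\Pi}{\Delta(z_1,\ldots,z_a)\Delta(z_{a+1},\ldots,z_n)}\sum\Delta(k_1,\ldots,k_a,\ell_1-m-1,\ldots,\ell_b-m-1)\\
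\times\prod_{i=1}^a\alpha(k_i)\,z_i^{(k_i-1)/2}\prod_{j=1}^b\beta(\ell_j)\,z_{a+j}^{(\ell_j-\epsilon)/2}.
\end{multline*}
Here the $k_i$ run independently over the positive odd integers, and the $\ell_j$ over the non-negative integers congruent to $m$ modulo $2$. The coefficients are alternating in the $k_i$ and in the $\ell_j$. Applying \eqref{schur} to both groups proves Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

In this section $w=0$, so $F_j=(X+X^2)^j$. A unitriangular column operation in \eqref{det} replaces $F_j$ by $Q^j$. We may therefore assume that
$$
G_j(X)=Q(X)^j\,(1-X^{K-2j}).
$$
Put
$$
\widetilde\pi_j(x)=\left(\frac{m+1-x}{2}\right)_{n-1-j}\ff{\left(\frac{K-3x}{2}\right)}{j},\qquad
\widetilde\beta(\ell)=\frac1{\ell!}\left(\frac{K-3\ell}{2}+1\right)_{\ell-n}.
$$
For $\ell\equiv m\pmod2$, the number $K-3\ell$ is odd, so $\widetilde\beta(\ell)$ is finite and non-zero. In this section, sums over $\ell$ run over all $\ell\ge0$ with $\ell\equiv m\pmod 2$.

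\subsection{Expansion at $X=-1$}
Both $Q^{-1/2}$ and $XQ^{-1/2}$ solve the equation $x^3-x=\widetilde B$. At $X=-1$ they take the values $1$ and $-1$. Hence $Q^{-1/2}=D(\widetilde B)$ and $XQ^{-1/2}=-D(-\widetilde B)$ near $X=-1$. Since $K\equiv m+1\pmod 2$, it follows that
$$
G_j=Q^{K/2}\left(D(\widetilde B)^{K-2j}+(-1)^mD(-\widetilde B)^{K-2j}\right).
$$
We use \eqref{lagrange} and split the Pochhammer symbol of length $\ell-1$ into three consecutive pieces of lengths $j$, $\ell-n$ and $n-1-j$. This yields
\begin{equation}\label{w0exp}
G_j=(K-2j)\,Q^{K/2}\sum_\ell\widetilde\beta(\ell)\,\widetilde\pi_j(\ell)\,\widetilde B^\ell.
\end{equation}

Next we show that
\begin{equation}\label{pidet2}
\det\big((K-2j)\,\widetilde\pi_j(x_i)\big)=\left(-\tfrac12\right)^{\binom n2}\widetilde\Pi\cdot\Delta(x_1,\ldots,x_n).
\end{equation}
We evaluate at the points $m+1+2i$ for $0\le i\le n-1$, where $\Delta=2^{\binom n2}\prod_i i!$. We have
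$$
\widetilde\pi_j(m+1+2i)=(-i)_{n-1-j}\,\ff{(n-2-m-3i)}{j},
$$
which is zero for $i+j<n-1$. The antidiagonal entries of the matrix are
$$
(m+1+2i)\cdot(-1)^{n-1}\,i!\,(m-n+2+3i)_{n-1-i}=(-1)^{n-1}\,i!\,(m-n+2+3i)_{n-i}.
$$
Since $\prod_{i=0}^{n-1}(m-n+2+3i)_{n-i}=\widetilde\Pi$, we obtain \eqref{pidet2}.

As $\widetilde\Pi\ne0$, the $\widetilde\pi_j$ form a basis of the polynomials of degree less than $n$. By \eqref{w0exp}, each of the series
\begin{equation}\label{Hdef}
H_j=Q^{K/2}\sum_\ell\widetilde\beta(\ell)\,\ell^j\,\widetilde B^\ell\qquad(0\le j\le n-1)
\end{equation}
is then a linear combination of $G_0,\ldots,G_{n-1}$. In particular, $H_j$ is a non-zero polynomial in $X$ that vanishes at $X=1$. Moreover,
\begin{equation}\label{GH}
\det(G_j(X_i))=\left(-\tfrac12\right)^{\binom n2}\widetilde\Pi\,\det(H_j(X_i)).
\end{equation}

\subsection{The behavior at $X=1$}

\begin{lemma}\label{order}
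For $0\le i\le n-1$, we have $H_{n-1-i}=\gamma_i(1-X)^{2i+1}+O((1-X)^{2i+2})$, where
$$
\gamma_i=\frac{(-2)^{n-1}(-3/4)^i}{(2i+1)!!}.
$$
\end{lemma}

\begin{proof}
By \eqref{Hdef}, the operator $\widetilde B\,\frac{d}{d\widetilde B}$ maps $Q^{-K/2}H_j$ to $Q^{-K/2}H_{j+1}$. Computing the logarithmic derivative of $\widetilde B$, we find for $0\le j\le n-2$ that
$$
H_{j+1}=\frac{2X(1+X)\,Q}{(1-X)(2+X)(1+2X)}\left(H_j'-\frac{KQ'}{2Q}H_j\right).
$$
This identity of rational functions holds near $X=-1$, hence everywhere. If the leading term of $H_j$ at $X=1$ is $\gamma(1-X)^h$, then $h\ge1$, and the leading term of $H_{j+1}$ is $-\frac43h\gamma(1-X)^{h-2}$. As $H_{n-1}(1)=0$, the polynomials $H_0,\ldots,H_{n-2}$ vanish to order at least $3$.

The leading coefficient of $\widetilde\pi_0$ is $(-1/2)^{n-1}$. So \eqref{w0exp} gives
$$
\frac{1-X^K}{K}=\frac{G_0}{K}=\left(-\tfrac12\right)^{n-1}H_{n-1}+O((1-X)^3).
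$$
This is the assertion for $i=0$. The others follow from $\gamma_{i-1}=-\frac43(2i+1)\gamma_i$.
\end{proof}

\subsection{The determinant}
For $0\le s\le n$, let
$$
T_s=\frac{\det_{1\le i\le s,\ 0\le j\le s-1}(H_j(X_i))}{N(X_1,\ldots,X_s)\prod_{i=1}^s(1-X_i)^{2(n-s)+1}}.
$$
By \eqref{det} and \eqref{GH}, we have $R_n=(-\frac12)^{\binom n2}\widetilde\Pi\,T_n$. Let $X_s\to1$ in $T_s$. By Lemma~\ref{order}, the last row divided by $(1-X_s)^{2(n-s)+1}$ tends to $(0,\ldots,0,\gamma_{n-s})$. Also, $(1-X_iX_s)(X_s-X_i)$ tends to $(1-X_i)^2$. Thus $T_s$ tends to $\gamma_{n-s}T_{s-1}$, and
$$
R_n(m,0;X_1,\ldots,X_b,1,\ldots,1)=\left(-\tfrac12\right)^{\binom n2}\gamma_0\cdots\gamma_{a-1}\,\widetilde\Pi\,T_b.
$$
From $\binom n2=\binom a2+ab+\binom b2$ and $(i)_i=2^{i-1}(2i-1)!!$ we get
$$
\left(-\tfrac12\right)^{\binom n2}\gamma_0\cdots\gamma_{a-1}=\left(-\tfrac12\right)^{\binom b2}3^{\binom a2}/J_a.
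$$
Finally, \eqref{Hdef}, linearity in the rows and \eqref{schur} show that
$$
T_b=\widetilde\Omega\sum_\mu\Delta(\ell_1,\ldots,\ell_b)\prod_{j=1}^b\widetilde\beta(\ell_j)\cdot s_\mu(z_1,\ldots,z_b).
$$
This proves Theorem~\ref{thm2}.\qed

\section{Proof of Corollary~\ref{cor}}\label{seccor}

By symmetry, we may order the coordinates of $\mathbf x$ as we like. At $\mathbf x$ all $z_i$ vanish, so only the empty partitions contribute. To evaluate the prefactors, put $\xi=X+X^{-1}$ and observe that
$$
(1-X_iX_j)(X_j-X_i)=-X_iX_j(\xi_j-\xi_i),\qquad B^2=\frac{\xi^2-4}{\xi^4},\qquad \widetilde B^2=\frac{\xi+2}{(\xi+1)^3}.
$$
Hence $\Omega$ and $\widetilde\Omega$ are analytic at $\mathbf x$. If $m$ is odd and $b\ge1$, they vanish there because of the factors $B^\epsilon$ and $\widetilde B^\epsilon$. From now on, let $m$ be even or $b=0$.

\subsection*{The case $w=-1$}
The derivative of $B^2$ with respect to $\xi$ is $\pm\frac14$ at $\xi=\pm2$. For $(X_i,X_j)=(1,-1)$ we have $(1-X_iX_j)(X_j-X_i)=-4$. Therefore
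$$
\Omega(\mathbf x)=(-1)^{\binom n2+b}\,2^{n(n-1)}\left(-\tfrac14\right)^{\binom a2+ab}\left(\tfrac14\right)^{\binom b2}=(-1)^{\binom{b+1}2}.
$$
For the empty partitions, $k_i=2i-1$ and $\ell_j=2j-2$. Since $\Delta(0,2,\ldots,2s-2)=\prod_{i=1}^s(2i-2)!!$, we get
$$
c_{\emptyset,\emptyset}=\Pi\,\prod_{i=1}^a\frac{(m+2i+1)_{2i-1-n}}{(2i-1)!!}\prod_{j=1}^b\frac{(2j-2-m)_{2j-2-n}}{(2j-3)!!}\prod_{i=1}^a\prod_{j=1}^b(2j-2i-m-2).
$$
Now $Z_n=2^a(-2)^bR_n$ by \eqref{ZR}, and $(2j-2-m)_{2j-2-n}=(-1)^n(m+n+5-4j)_{2j-2-n}$. As $b+nb+ab$ is even, the first formula follows.

\subsection*{The case $w=0$}
The derivative of $\widetilde B^2$ with respect to $\xi$ is $-1$ at $\xi=-2$, so $\widetilde\Omega(\mathbf x)=2^{-(2a+1)b}$. Thus $Z_n=3^a(-1)^b2^{-(2a+1)b}\,\widetilde c_\emptyset$, which is the second formula.\qed

\medskip

To obtain \eqref{top}, take $b=0$ and $(X_1,\ldots,X_n)=(X,1,\ldots,1)$ in Theorem~\ref{thm1}. Then $\Omega=2^n(X+X^2)^{m+2n}(1+X^2)^{-m-3n}$. Only the partitions $\lambda=(h)$ contribute, and
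$$
\frac{c_{(h),\emptyset}}{c_{\emptyset,\emptyset}}=\frac{(n)_h}{h!}\cdot\frac{\alpha(2n-1+2h)}{\alpha(2n-1)}=\frac{(n)_h\,(m+3n)_{4h}}{h!\,(2n)_{2h}\,(m+2n+1)_{2h}}.
$$

\section{Proof of Theorem~\ref{thm3}}\label{sec3}

Throughout this section,
$$
d=\binom{n+1}2,\qquad e=\binom n2,\qquad S=3+w,
$$
and $q$ is a solution of $q+q^{-1}=-1-w$.

The idea for rational $w$ is as follows. Rational zeros of $P_n$ have bounded denominators, and the sum of their squares is $O(n^4)$. On the other hand, $P_n(-2,w)$ is essentially a product of terms of a Lucas sequence, and its large prime factors force many zeros to be large. This works unless $q$ is a root of unity. The only such value of $w$ that has to be excluded is $-2$, and there we use fourth moments.

\subsection{The polynomial $P_n$}
For $\kappa\in\ZZ^n$, put
$$
W(\kappa)=\prod_{i<j}\frac{\kappa_j-\kappa_i}{j-i}\prod_{i\le j}(K-\kappa_i-\kappa_j)\in\ZZ[m].
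$$
Weyl's dimension formula for $\mathfrak{so}_{2n+1}$ says that
\begin{equation}\label{weyl}
\lim_{X_1,\ldots,X_n\to1}\frac{\det\big(X_i^{\kappa_j}-X_i^{K-\kappa_j}\big)}{N(X_1,\ldots,X_n)\prod_i(1-X_i)}=\frac{W(\kappa)}{J_n}.
\end{equation}
Let $\mathcal W$ be the alternating multilinear form on polynomials with $\mathcal W(X^{\kappa_1},\ldots,X^{\kappa_n})=W(\kappa)$. By \eqref{det},
\begin{equation}\label{PW}
J_nP_n(m,w)=\mathcal W(F_0,\ldots,F_{n-1})\in\ZZ[m,w].
\end{equation}
For $w=1$, we have $G_j=(1+X)^{n-1}(X^j-X^{m+n-j})$. So \eqref{weyl}, with $m+n$ in place of $K$, gives $P_n(m,1)=4^e\,\Pi/J_n$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item There are polynomials $\sigma_k\in\ZZ[w]$ with $\deg\sigma_k\le k$ and $\sigma_0=1$ such that
$$
J_nP_n(m,w)=\sum_{k=0}^dS^{e-k}\sigma_k(w)\,m^{d-k}.
$$
\item We have $P_n(-2,w)=(-1)^n\varphi_1\varphi_2\cdots\varphi_n$, where
$$
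\varphi_j=(1+q^{-1})^{j-1}(1+q+\dots+q^{j-1})\in\ZZ[w].
$$
\end{enumerate}
\end{lemma}

\begin{proof}
At $X_1=\dots=X_n=1$, the quotient $\asym[X_1^{\kappa_1}\cdots X_n^{\kappa_n}]/\Delta(X_1,\ldots,X_n)$ takes the value $\prod_{i<j}\frac{\kappa_j-\kappa_i}{j-i}$. So \eqref{asym} gives the operator formula of \cite{nASMDPP} in the form
\begin{equation}\label{nested}
P_n(m,w)=\sum_{\kappa_n=0}^{m}\sum_{\kappa_{n-1}=0}^{\kappa_n-1}\cdots\sum_{\kappa_1=0}^{\kappa_2-1}\mathcal A(\kappa),\qquad
\mathcal A(\kappa)=\prod_{i<j}(1+w\e_i+\e_j+\e_i\e_j)\prod_{i<j}\frac{\kappa_j-\kappa_i}{j-i},
\end{equation}
where $\e_i$ replaces $\kappa_i$ by $\kappa_i+1$.

(1) Each of the $e$ operators in $\mathcal A$ is $S$ plus an operator that lowers the total degree in $\kappa$ and has degree at most $1$ in $w$. Hence $\mathcal A=\sum_{h=0}^eS^{e-h}\mathcal A_h$, where $\mathcal A_h$ has degree at most $h$ in $w$ and at most $e-h$ in $\kappa$. The $n$ summations turn $\mathcal A_h$ into a polynomial of degree at most $d-h$ in $m$. This gives the expansion with $\sigma_k\in\QQ[w]$ of degree at most $k$. Since $S$ is monic in $w$, equation \eqref{PW} implies $\sigma_k\in\ZZ[w]$. The case $w=1$ shows that $\sigma_0=1$.

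(2) If $f$ is a polynomial, then the polynomial $y\mapsto\sum_{x=0}^{y-1}f(x)$ takes the value $-f(-1)$ at $y=-1$. Using this $n$ times in \eqref{nested}, we get
$$
P_n(-2,w)=(-1)^n\mathcal A(-1,\ldots,-1)=(-1)^n\mathcal A(0,\ldots,0).
$$
The number $\mathcal A(0,\ldots,0)$ is the value at $X_1=\dots=X_n=1$ of the symmetrization of
$$
\prod_{i<j}\frac{1+wX_i+X_j+X_iX_j}{X_j-X_i}.
$$
By continuity we may assume $q\ne\pm1$. We substitute $\eta_i=(qX_i-1)/(q-X_i)$, a M\"obius transformation of the kind that links these functions to spin Hall-Littlewood functions, see \cite{FG}. A direct calculation gives
$$
\frac{1+wX_i+X_j+X_iX_j}{X_j-X_i}=(1+q^{-1})\,\frac{\eta_j-q\eta_i}{\eta_j-\eta_i}.
$$
The symmetrization of $\prod_{i<j}\frac{\eta_j-q\eta_i}{\eta_j-\eta_i}$ equals $\prod_{j=1}^n(1+q+\dots+q^{j-1})$ by \cite[Chapter~III, (1.4)]{Mac}. This proves the formula. Finally, $\varphi_j$ is invariant under $q\mapsto q^{-1}$, so it lies in $\ZZ[q+q^{-1}]=\ZZ[w]$.
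\end{proof}

For $w=-3$, Lemma~\ref{structure}(1) shows that $P_n$ has degree at most $n$ in $m$. It vanishes at $m=-1,0,\ldots,n-2$, where the sum \eqref{nested} is empty, so it is a multiple of $\binom{m+1}n$. The factor is $\varphi_1\cdots\varphi_n=2^e\,n!$, because $q=1$. Together with Corollary~\ref{cor} for $b=0$, this proves part (1) of Theorem~\ref{thm3}.

\subsection{Power sums of the zeros}
From now on, let $n\ge2$ and $w\ne-3$. We write
$$
\Phi=S^{-e}J_nP_n(m,w)=\prod_{i=1}^d(m+\nu_i),\qquad p_k=\sum_{i=1}^d\nu_i^k,\qquad r=\frac{1-w}{3+w}=\frac4S-1.
$$
By Lemma~\ref{structure}(1), the $k$-th elementary symmetric function of the $\nu_i$ is $\sigma_k(w)/S^k$. This is a polynomial in $r$ of degree at most $k$. By Newton's identities, the same is true of $p_k=p_k(r)$. We can therefore find the first power sums by interpolation. The weights $w=\infty,1,0,-1$ correspond to $r=-1,0,\frac13,1$.

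\begin{lemma}\label{moments}
We have $p_1(r)=d\,(1+(n-1)r)$. For fixed $r$ and $1\le k\le4$, the quotient $p_k(r)/(dn^k)$ tends to $M_k(r)$ as $n\to\infty$, where
\begin{align*}
M_1&=r,& M_2&=\tfrac16+\tfrac12r+\tfrac32r^2,\\
M_3&=\tfrac34r+\tfrac32r^2+\tfrac94r^3,& M_4&=\tfrac1{15}+\tfrac12r+3r^2+\tfrac72r^3+3r^4.
\end{align*}
\end{lemma}

\begin{proof}
We first expand at $w=\infty$. We have
$$
F_j/w^{n-1-j}=X^{n-1}(1+X)^j+w^{-1}(n-1-j)X^{n-2}(1+X)^j+O(w^{-2}).
$$
The unitriangular operation that turns $(1+X)^j$ into $X^j$ turns these polynomials into
$$
X^{n-1+j}+w^{-1}\left((n-1-j)X^{n-2+j}-jX^{n-3+j}\right)+O(w^{-2}).
$$
Let $\kappa^0=(n-1,n,\ldots,2n-2)$, so that $W(\kappa^0)=\prod_{i\le j}(m+3-i-j)$. Let $\Lambda_sW(\kappa^0)$ be the value of $W$ when the $s$-th coordinate of $\kappa^0$ is replaced by $n-2$. Since $\mathcal W$ is alternating, \eqref{PW} gives
\begin{equation}\label{infty}
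\Phi=W(\kappa^0)\left(1+w^{-1}\big((n-1)\Lambda_1-\Lambda_2-3e\big)+O(w^{-2})\right).
\end{equation}
From the definition of $W$,
$$
\Lambda_s=\frac{m+3}{m+3-2s}\prod_{1\le j\le n,\ j\ne s}\frac{j\,(m+3-j)}{(j-s)(m+3-s-j)},
$$
and these products telescope to
$$
\Lambda_1=\frac{n(m+3)}{m+2-n},\qquad \Lambda_2=-\frac{e\,(m+2)(m+3)}{(m+1-n)(m+2-n)}.
$$
Since $w^{-1}=(1+r)/(1-3r)$ has derivative $\frac14$ at $r=-1$, we conclude that
$$
\sum_{k\ge1}\frac{(-1)^{k-1}p_k'(-1)}{k\,m^k}=\frac{\partial\log\Phi}{\partial r}\bigg|_{r=-1}
=\frac e4\left(\frac{2(m+3)}{m+2-n}+\frac{(m+2)(m+3)}{(m+1-n)(m+2-n)}-3\right).
$$
The coefficient of $m^{-4}$ in the last bracket is $7n^4+O(n^3)$. Hence
\begin{equation}\label{deriv}
\lim_{n\to\infty}p_4'(-1)/(dn^4)=-7.
\end{equation}

At $r=-1$ the $\nu$'s are the numbers $3-i-j$, and at $r=0$ they are the numbers $i+j-n$, where $1\le i\le j\le n$. Thus $p_1(-1)=d(2-n)$ and $p_1(0)=d$, which determines $p_1$. For $r=\frac13$ and $r=1$, the $\nu$'s can be read off from Corollary~\ref{cor} with $b=0$. In all four cases, $p_k/(dn^k)$ is a Riemann sum. Its limit is $2\int_0^1I_k(x)\,dx$, with $I_k$ given by the oriented integrals in the table. The last four columns list $\binom{k+2}2$ times this limit.
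$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|rrrr}
r&I_k(x)&k=1&k=2&k=3&k=4\\\hline
-1&\int_{-1-x}^{-2x}y^k\,dy&-3&7&-15&31\\
0&\int_{2x-1}^{x}y^k\,dy&0&1&0&1\\
1/3&\int_{2-3x}^{2-2x}y^k\,dy&1&3&5&11\\
1&\int_{2x-1}^{x}y^k\,dy+\int_{2x}^{4x-1}y^k\,dy&3&13&45&151
\end{array}
$$
A polynomial of degree at most $4$ is determined by its values at these four points and its derivative at $-1$, and it depends continuously on these data. The stated $M_k$ take the values in the table, and $M_4'(-1)=-7$ agrees with \eqref{deriv}. The lemma follows.
\end{proof}

\subsection{The cases $w\notin\QQ$ and $w=-2$}
If $w\notin\QQ$, then $r\notin\QQ$, and so $p_1\notin\QQ$ for all $n\ge2$. Hence some $\nu_i$ is not rational.

If $w=-2$, then $r=3$ and $(M_1,M_2,M_3,M_4)=(3,\frac{91}6,\frac{153}2,\frac{5491}{15})$. Lemma~\ref{moments} yields
$$
\frac1d\sum_{i=1}^d\left(\frac{\nu_i}n-3\right)^2\to\frac{37}6,\qquad
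\frac1d\sum_{i=1}^d\left(\frac{\nu_i}n-3\right)^4\to\frac{361}{15}<\left(\frac{37}6\right)^2.
$$
For large $n$, this contradicts the Cauchy-Schwarz inequality if all $\nu_i$ are real. So $P_n(m,-2)$ has a non-real zero for all large $n$.

\subsection{The remaining rational weights}
Let $w\in\QQ\setminus\{-3,-2,-1,0,1\}$. Write $q+q^{-1}=g/f$ with coprime integers $g$ and $f\ge1$, and choose $|q|\ge1$. Then $q$ is not a root of unity, since otherwise $g/f$ would be an integer in $[-2,2]$. Also $|fq|>1$, because $f=1$ implies $|g|\ge3$. The numbers
$$
U_j=f^{j-1}\,\frac{q^j-q^{-j}}{q-q^{-1}}\qquad(j\ge1)
$$
are non-zero integers. They form the non-degenerate Lucas sequence with the coprime parameters $g$ and $f^2$, that is, $U_0=0$, $U_1=1$ and $U_{j+1}=gU_j-f^2U_{j-1}$. From the definition of $\varphi_j$ we get
\begin{equation}\label{phiU}
\varphi_{2j}=(1-w)^jf^{1-j}\,U_j.
\end{equation}

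Let $v_p$ denote the $p$-adic valuation. We use the classical laws of apparition and repetition for such sequences, see for instance \cite{Sanna}. Suppose that the prime $p$ divides some $U_j$ with $j\ge1$, and let $\rho$ be the least such index. Then $p\mid U_j$ if and only if $\rho\mid j$, and $v_p(U_{2\rho k})=v_p(U_{2\rho})+v_p(k)$ for all $k\ge1$. Since $U_{\rho k}$ divides $U_{2\rho k}$, it follows that
\begin{equation}\label{rep}
v_p(U_{\rho k})\le v_p(U_{2\rho})+v_p(k).
\end{equation}

\begin{lemma}\label{primes}
There are constants $\theta,c>0$, depending only on $w$, such that for all large $n$
$$
\sum_{p>\theta n\log n}v_p\big(U_1U_2\cdots U_{\lfloor n/2\rfloor}\big)\log p\ge cn^2,
$$
where $p$ runs over primes.
\end{lemma}

\begin{proof}
Put $h=\lfloor n/2\rfloor$. We have $U_{j+1}-fq^{-1}U_j=(fq)^j$. As the $U_j$ are non-zero integers, this implies $|U_jU_{j+1}|\ge|fq|^j/(1+f)$. So there is a constant $c_1>0$ with
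$$
\log|U_1\cdots U_h|\ge c_1n^2
$$
for large $n$. There is also a constant $c_2>0$ with $\log|U_j|\le c_2j$ for all $j\ge1$. By \eqref{rep}, each prime $p$ that divides some $U_j$ satisfies
$$
v_p(U_1\cdots U_h)\log p\le\frac h\rho\log|U_{2\rho}|+v_p(h!)\log p\le(2c_2+1)h.
$$
For fixed $\theta>0$ and large $n$, Chebyshev's estimate shows that there are at most $2\theta n$ primes up to $\theta n\log n$. Together they contribute at most $\theta(2c_2+1)n^2$ to $\log|U_1\cdots U_h|$. Take $c=c_1/2$ and $\theta=c/(2c_2+1)$.
\end{proof}

Now let $n$ be large, put $x=\theta n\log n$, and suppose that all $\nu_i$ are rational. The $k$-th elementary symmetric function of the numbers $fS\nu_i$ is $f^k\sigma_k(w)$, which is an integer. So these numbers are rational roots of a monic integer polynomial, hence integers. Since $fS\in\ZZ$, the numbers
$$
y_i=fS(\nu_i-2)\qquad(1\le i\le d)
$$
are integers too. Evaluating $\Phi$ at $m=-2$ and using Lemma~\ref{structure}(2), we get
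$$
y_1\cdots y_d=(-1)^nf^dS^nJ_n\,\varphi_1\cdots\varphi_n.
$$
This product is non-zero because $q$ is not a root of unity.

For large $n$, no prime $p>x$ divides any of the non-zero integers $f$, $fS$ and $f(1-w)$. For such a prime, all $\varphi_j$ are $p$-integral, and \eqref{phiU} gives
$$
v_p(y_1\cdots y_d)\ge v_p(U_1\cdots U_{\lfloor n/2\rfloor}).
$$
A prime $p>x$ can divide $y_i$ only if $|y_i|>x$. Lemma~\ref{primes} therefore implies
$$
\sum_{i:\,|y_i|>x}\log|y_i|\ge cn^2.
$$
The function $y^2/\log y$ is increasing for $y\ge2$, so
$$
\sum_{i=1}^dy_i^2\ge\frac{x^2}{\log x}\,cn^2=(c\,\theta^2+o(1))\,n^4\log n.
$$
On the other hand, Lemma~\ref{moments} shows that
$$
\sum_{i=1}^dy_i^2=(fS)^2(p_2-4p_1+4d)=O(n^4).
$$
For large $n$ this is a contradiction, and the proof of Theorem~\ref{thm3} is complete.\qed

\end{document}
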